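\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\intHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\im}{im}
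\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{fpqc-descent for solid modules and Krull dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solid modules satisfy descent along every faithfully flat map $A\to B$ of discrete animated rings such that $\pi_0A$ is Noetherian of finite Krull dimension, with no finiteness condition on $B$.
The index of descent is at most $\max(2,\dim\pi_0A)$, and this bound is optimal.
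We then show that fpqc-descent is false in general: over a Noetherian $\Qbb$-algebra it holds if and only if the Krull dimension is finite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper has two aims: to remove finite presentation from fppf-descent for solid modules, and to find the limits of doing so.

\subsection{Fpqc-descent}
For a map $f\colon A\to B$ of discrete animated rings, write $B^{n/A}$ for the $n$-th derived tensor power of $B$ over $A$.
We say that $f$ \textit{satisfies solid descent} if the functor
$$\rho_f\colon \Dcal(A_{\square})\lra \varprojlim_{[n]\in\Delta}\Dcal((B^{(n+1)/A})_{\square})$$
between unbounded derived $\infty$-categories is an equivalence.
For discrete modules, the analogous statement holds for every faithfully flat map (\cite{SAG}).
For solid modules, our starting point is the following theorem of Mikami, whose static case is due to Mann and Mikami (\cite{Mann22,Mik22}).

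\begin{theorem}[{\cite[Theorems 1.5 and 5.14]{Mik23}}]\label{thm:fppf}
A faithfully flat map $f$ of discrete animated rings satisfies solid descent if $\pi_0f$ is finitely presented.
In this case $A_{\square}\to B_{\square}$ is descendable of index $\leq 2$.
\end{theorem}

There are tools for passing to filtered colimits of such maps.
These include Mann's weakly descendable morphisms (\cite[\S 2.7]{Mann22}) and the comonadicity theorems for phantom descendable maps of Burklund and Mao-Mondal (\cite[\S 5]{MM26}).
They take a uniform bound on the index as input, and do not provide one for a general flat map.
To our knowledge, fpqc-descent for solid modules has been neither proved nor refuted before.

We use the following notion of index.
For the maps in Theorem \ref{thm:fppf}, it agrees with the index of descendability (Remark \ref{rem:index}).

\begin{definition}\label{def:index}
The \textit{index} $\ind(f)$ is the least $n\geq 0$ such that
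$$H^0(M)\lra H^0\bigl(\Tot_{n-1}(M\otimes^{\Lbb}_{A_{\square}}(B^{(\bullet+1)/A})_{\square})\bigr)$$
is injective for all $M\in\Dcal(A_{\square})$, where $\Tot_{-1}=0$.
If there is no such $n$, we put $\ind(f)=\infty$.
\end{definition}

Our main theorem imposes no finiteness condition on $B$, and no excellence condition on $A$.

\begin{theorem}\label{thm:main}
Let $f\colon A\to B$ be a faithfully flat map of discrete animated rings, where $\pi_0A$ is Noetherian of finite Krull dimension.
Put $d=\max(2,\dim\pi_0A)$.
Then $f$ satisfies solid descent, $\ind(f)\leq d$, and $-\otimes^{\Lbb}_{A_{\square}}B_{\square}$ has Tor-dimension $\leq d-1$.
The same holds for every base change of $f$.
\end{theorem}

For example, this applies to the completion of any Noetherian local ring, and to any fpqc cover of an affine variety over a field.

The difficulty is that $B_{\square}$ is the colimit of the $C_{\square}$ for finitely generated subalgebras $C\subset B$, and these need not be flat.
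We avoid it by a Noetherian induction on the solid module, which reduces us to modules on which the fraction field of a domain $A$ acts.
The key claim is that on such modules the scalar extension to an \textit{arbitrary} $A$-algebra has Tor-dimension $\leq d-1$ (Theorem \ref{thm:tor}).

\subsection{Optimality and counterexamples}
Unlike the bound in Theorem \ref{thm:fppf}, our bound grows with the dimension.
This is unavoidable, and over $\Qbb$ we get a complete answer for Noetherian bases.

\begin{theorem}\label{thm:sharp}
Let $A$ be a discrete animated ring such that $\pi_0A$ is a Noetherian $\Qbb$-algebra.
\begin{enumerate}
\item If $2\leq\dim\pi_0A\leq\infty$, then the maximum of $\ind(f)$ over all faithfully flat maps $f\colon A\to B$ is equal to $\dim\pi_0A$.
\item Every faithfully flat map $A\to B$ satisfies solid descent if and only if $\dim\pi_0A<\infty$.
\end{enumerate}
\end{theorem}

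In particular, fpqc-descent fails over Nagata's regular Noetherian $\Qbb$-algebra of infinite dimension.
A filtered colimit of fppf algebras has index $\leq2$, so (1) also shows that Theorem \ref{thm:main} includes covers which cannot be refined by such a colimit.
Over non-Noetherian rings, even conservativity on static modules can fail.

\begin{theorem}\label{thm:nonconservative}
Let $A$ be the polynomial ring over $\Qbb$ in countably infinitely many variables.
There are a countable faithfully flat $A$-algebra $B$ and a non-zero static object $N\in\Dcal(A_{\square})$ such that $N\otimes^{\Lbb}_{A_{\square}}B_{\square}=0$.
\end{theorem}

Both theorems rest on the fact that a solid module over $\Qbb$ such as $(\prod_p\Fbb_p)\otimes\Qbb$ sees reductions modulo large primes.
We combine this with the example of Brenner-Katzman \cite{BK06}, in which a tight closure relation depends on $p$ modulo $7$.

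We do not know whether Theorem \ref{thm:sharp} (2) extends to Noetherian rings not containing $\Qbb$.
Part (1) does not extend (Proposition \ref{prop:fg}).
The affinoid version of Theorem \ref{thm:fppf}, also proved in \cite{Mik23}, is not treated here.

\subsection*{Outline of the paper}
Section 2 collects the facts on solid modules that we need.
In Section 3, we bound the Tor-dimension of scalar extension.
In Section 4, we give a formal criterion for descent and then prove Theorem \ref{thm:main}.
In Section 5, we construct covers of large index and prove Theorems \ref{thm:sharp} and \ref{thm:nonconservative}.

\subsection*{Convention}
\begin{itemize}
\item We follow the terminology of \cite{Mik23}. \textit{Static} means $0$-truncated, and a \textit{ring} is a static discrete commutative ring.
\item As in \cite{Mik23}, we use light condensed mathematics (\cite{RC26}), and we quote the light versions of the results of \cite{CM,AG,And21,Mann22}.
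\item Indexing is cohomological. We write $\Dcal^{\geq a}$ and $\Dcal^{\leq a}$ without mentioning the base ring. A functor has \textit{Tor-dimension $\leq e$} if it sends $\Dcal^{\geq0}$ into $\Dcal^{\geq -e}$.
\item For $M\in\Dcal(A_{\square})$ and a discrete animated $A$-algebra $B$, we put
$$M_B=M\otimes^{\Lbb}_{A_{\square}}B_{\square}.$$
We often regard it as an object of $\Dcal(A_{\square})$.
It differs in general from the tensor product $M\otimes_A^{\Lbb}B$ with the discrete module $B$.
\item The symbol $\varprojlim_I$ denotes the limit over the non-empty subsets $I$ of a given finite index set.
\end{itemize}

\section{Preliminaries on solid modules}

We first list the known results to be used.
Put $P=\prod_{\Nbb}\Zbb$.

\begin{proposition}\label{prop:facts}
Let $A\to B$ be a map of discrete animated rings.
\begin{enumerate}
\item The $\infty$-category $\Dcal(\Zbb_{\square})$ is the derived $\infty$-category of its heart, $P$ is a compact projective generator of the heart, and $P\otimes^{\Lbb}_{\Zbb_{\square}}P\simeq P$.
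The forgetful functor $\Dcal(B_{\square})\to\Dcal(A_{\square})$ is conservative and $t$-exact, and it preserves limits and colimits.
If $A$ is a finitely generated ring, then $P_A\simeq\prod_{\Nbb}A$.
\item The functor $B\mapsto M_B$ preserves filtered colimits.
\item If $\pi_0A\to\pi_0B$ is integral, then a condensed $B$-module is $B_{\square}$-complete if and only if it is $A_{\square}$-complete.
In this case $M_B\simeq M\otimes_A^{\Lbb}B$.
\item For any map $A\to A'$ of discrete animated rings and $M\in\Dcal(A'_{\square})$, we have
$M\otimes^{\Lbb}_{A_{\square}}B_{\square}\simeq M\otimes^{\Lbb}_{A'_{\square}}(A'\otimes_A^{\Lbb}B)_{\square}$.
\item For a discrete affinoid pair $(R,R^+)$, the assignment $U\mapsto\Dcal((\mathcal O(U),\mathcal O^+(U))_{\square})$ on rational subsets of $\Spa(R,R^+)$ is a sheaf.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), see \cite[\S 3]{RC26} and \cite[Lectures VII and VIII]{CM}.
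Part (2) holds because $B_{\square}$-completeness can be tested on one element of $\pi_0B$ at a time (\cite[Proposition 3.32]{And21}).
Part (3) is \cite[Proposition 3.22]{And21}, since completeness is tested on cohomology.
Part (4) is steady base change (\cite[Propositions 2.9.6 and 2.9.7]{Mann22}, \cite[Proposition 12.14]{AG}).
Part (5) is \cite[Theorem 9.8]{CM}.
\end{proof}

By (1), $P_A$ is a compact generator of $\Dcal(A_{\square})$, and products and filtered colimits in $\Dcal(A_{\square})$ are $t$-exact.
Hence, by Lazard's theorem, tensoring with a discrete module of flat dimension $\leq c$ over a ring has Tor-dimension $\leq c$.
The next lemma is also well known.

\begin{lemma}\label{lem:poly}
Let $A$ be a ring and $s\in A$.
Then $M\mapsto M_{A[T]}$ is $t$-exact, and $M\mapsto M_{A[1/s]}$ has Tor-dimension $\leq1$.
\end{lemma}
\begin{proof}
For the first claim, we may assume $A=\Zbb$ by Proposition \ref{prop:facts} (4).
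Put $N=\intHom(\Zbb[T],\Zbb)\cong P$.
The functors $M\mapsto M_{\Zbb[T]}$ and $R\intHom(N,-)$ preserve colimits.
Both send $\intHom(V,\Zbb)$ to $\intHom(V,\Zbb[T])$, naturally in the countable free abelian group $V$, so they are equivalent.
The second one is $t$-exact because $P\otimes^{\Lbb}_{\Zbb_{\square}}N\simeq P$.
The second claim follows, since $M_{A[1/s]}$ is the cofiber of $1-sT$ on $M_{A[T]}$ by Proposition \ref{prop:facts} (3).
\end{proof}

\begin{definition}
Let $A$ be a domain.
An object of $\Dcal(A_{\square})$ is \textit{generic} if every non-zero element of $A$ acts invertibly on it.
\end{definition}

\begin{lemma}\label{lem:cech}
Let $A$ be a ring and $M\in\Dcal(A_{\square})$.
\begin{enumerate}
\item If $s_1,\ldots,s_m$ generate the unit ideal and $s_I=\prod_{i\in I}s_i$, then $M\simeq\varprojlim_IM_{A[1/s_I]}$.
\end{enumerate}
Assume moreover that $A$ is a domain with fraction field $F$ and that $M$ is generic.
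\begin{enumerate}
\setcounter{enumi}{1}
\item Let $a_1,\ldots,a_m\in A$ be non-zero, and put $A_I=A[a_j/a_i\mid i\in I,\ 1\leq j\leq m]\subset F$.
Then $M\simeq\varprojlim_IM_{A_I}$.
\item Let $C\to C'$ be a map of animated $A$-algebras which is surjective on $\pi_0$ and becomes an equivalence after tensoring with $F$.
Then $M_C\simeq M_{C'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Proposition \ref{prop:facts} (5) to the covering of $\Spa(A,A)$ by the subsets $\{|s_i|\geq1\}$.
For (2), let $A^+$ be the integral closure of $A$ in $F$.
The generic objects form $\Dcal((F,A^+)_{\square})$, and we use the covering of $\Spa(F,A^+)$ by the subsets $\{|a_j|\leq|a_i|\text{ for all }j\}$.
In (3), we have $M_{C'}\simeq M_C\otimes_C^{\Lbb}C'$ by Proposition \ref{prop:facts} (3).
This is equivalent to $M_C$, because $M_C$ is a module over $F\otimes_AC\simeq F\otimes_AC'$.
\end{proof}

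\begin{remark}\label{rem:tot}
Let $X^{\bullet}$ be a cosimplicial object of $\Dcal(A_{\square})$.
By the Dold-Kan correspondence, the fiber of $\Tot_mX^{\bullet}\to\Tot_{m-1}X^{\bullet}$ is functorially a retract of $X^m[-m]$, and $\Tot_m$ commutes with exact functors and with colimits.
This has the following consequences.
\begin{enumerate}
\item If all $X^m$ lie in $\Dcal^{\leq b}$, then $\Tot_nX^{\bullet}\in\Dcal^{\leq b+n}$.
\item If all $X^m$ lie in $\Dcal^{\geq a}$, then $\fib(\Tot X^{\bullet}\to\Tot_{n-1}X^{\bullet})\in\Dcal^{\geq a+n}$.
In particular, $\Tot$ commutes with filtered colimits of cosimplicial objects of $\Dcal^{\geq a}$.
\end{enumerate}
\end{remark}

\section{Boundedness of scalar extension over a Noetherian domain}

In this section, $A$ is a Noetherian domain with fraction field $F$, $d\geq2$ is an integer with $\dim A\leq d$, and $M\in\Dcal(A_{\square})$ is static and generic.
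Our goal is the following bound.

\begin{theorem}\label{thm:tor}
For every static $A$-algebra $C$, we have $M_C\in\Dcal^{\geq1-d}$.
\end{theorem}

We will use Zariski's main theorem in the following form (\cite[Tag 00Q9]{Stacks}).
Let $R\to S$ be of finite type and quasi-finite at a prime $\qfrak$, and let $S'$ be the integral closure of $R$ in $S$.
Then $S'[1/s]=S[1/s]$ for some $s\in S'\setminus\qfrak$.

\begin{notation}
Fix a finitely generated field extension $L/F$ of transcendence degree $r$.
A \textit{model} is an $A$-subalgebra $S\subset L$ with fraction field $L$.
For a model $S$, we put $\Phi(S)=M_S\otimes_S^{\Lbb}L\in\Dcal(S_{\square})$.
For $u\in S$, we have
\begin{equation}\label{eq:loc}
\Phi(S[1/u])\simeq\Phi(S)_{S[1/u]},
\end{equation}
where the left side is understood to be $0$ if $u=0$.
If $s_1,\ldots,s_m$ generate the unit ideal of $S$, then Lemma \ref{lem:cech} (1) gives
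\begin{equation}\label{eq:MV}
\Phi(S)\simeq\varprojlim_I\Phi(S[1/s_I]).
\end{equation}
\end{notation}

\begin{lemma}\label{lem:integral}
Let $c\geq0$, and let $S$ be a model which admits an integral map of $A$-algebras $A[T]=A[T_1,\ldots,T_{r+c}]\to S$.
Then $\Phi(S)\in\Dcal^{\geq-c}$.
\end{lemma}
\begin{proof}
We have $\Phi(S)\simeq M_{A[T]}\otimes^{\Lbb}_{A[T]}L$ by Proposition \ref{prop:facts} (3), and $M_{A[T]}$ is static by Lemma \ref{lem:poly}.
Since $L$ is algebraic over the image of $F[T]\to L$, the kernel $\nfrak$ of this map has height $c$.
Thus $L$ is a module over the $c$-dimensional regular local ring $F[T]_{\nfrak}$, which is a localization of $A[T]$.
So $L$ has flat dimension $\leq c$ over $A[T]$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $c\geq0$, and let $S$ be a model of finite type over $A$ whose fibers over $\Spec A$ have dimension $\leq r+c$.
Then $\Phi(S)\in\Dcal^{\geq-c-1}$.
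\end{lemma}
\begin{proof}
Let $\qfrak\in\Spec S$ lie over $\pfrak\in\Spec A$.
By Noether normalization, after clearing denominators, there is a map $A[T_1,\ldots,T_{r+c}]\to S$ which becomes finite after tensoring with $\kappa(\pfrak)$.
It is quasi-finite at $\qfrak$.
By Zariski's main theorem and quasi-compactness, we therefore get models $S_1,\ldots,S_m\subset S$ as in Lemma \ref{lem:integral} and elements $s_i\in S_i$ which generate the unit ideal of $S$ and satisfy $S_i[1/s_i]=S[1/s_i]$.

For $i\in I$ and large $N$, the element $u=s_i^Ns_I$ lies in $s_iS_i$, and $S[1/s_I]=S_i[1/u]$.
Hence $\Phi(S[1/s_I])\in\Dcal^{\geq-c-1}$ by (\ref{eq:loc}) and Lemmas \ref{lem:poly} and \ref{lem:integral}.
We conclude by (\ref{eq:MV}), since $\Dcal^{\geq-c-1}$ is closed under limits.
\end{proof}

Lemma \ref{lem:fiber} alone would give Tor-dimension $\leq d$.
We gain one more degree from the fact that only finitely many fibers have the largest possible dimension.

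\begin{lemma}\label{lem:model}
For every model $C$ of finite type over $A$, we have $\Phi(C)\in\Dcal^{\geq1-d}$.
\end{lemma}
\begin{proof}
For $\qfrak\in\Spec C$ over $\pfrak\in\Spec A$, the dimension inequality (\cite[Theorem 15.5]{Mats}) reads
$$\hgt\qfrak+\trdeg_{\kappa(\pfrak)}\kappa(\qfrak)\leq\hgt\pfrak+r.$$
So the fiber over $\pfrak\neq0$ has dimension $\leq r+\hgt\pfrak-1$, while the generic fiber has dimension $r\leq r+d-2$.
Let $Z\subset\Spec A$ be the set of points whose fiber has dimension $r+d-1$.
It is constructible (\cite[Tag 05F9]{Stacks}), and it consists of primes of height $d$, which are maximal.
A constructible set contains the generic points of its closure, so $Z$ is finite.
If $Z$ is empty, Lemma \ref{lem:fiber} with $c=d-2$ gives the claim.
We assume $Z\neq\emptyset$ and put $\afrak=\bigcap_{\pfrak\in Z}\pfrak$.

The ring $A/\afrak$ is a finite product of fields.
By Noether normalization on each factor, there is a map $A[T]=A[T_1,\ldots,T_{r+d-1}]\to C$ such that $C/\afrak C$ is finite over $A[T]$.
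Let $C'$ be the integral closure of $A[T]$ in $C$, and consider the ideals
$$\bfrak=\afrak C\cap C',\qquad \cfrak=\{s\in C'\mid C'[1/s]=C[1/s]\}$$
of $C'$.
Since $C'/\bfrak\subset C/\afrak C$ is finite, every prime of $C'$ containing $\bfrak$ is the contraction of a prime $\qfrak\supset\afrak C$.
The map $A[T]\to C$ is quasi-finite at $\qfrak$, so $\cfrak\not\subset\qfrak$ by Zariski's main theorem.
Hence $\bfrak+\cfrak=C'$, and we can choose $s\in\cfrak$ with $1-s\in\afrak C$.
As $\afrak C\neq C$, we have $s\neq0$, so $C'$ is a model.

Now $\Phi(C')\in\Dcal^{\geq1-d}$ by Lemma \ref{lem:integral}.
The rings $C[1/(1-s)]$ and $C[1/(s(1-s))]$ have empty fibers over $Z$, so Lemma \ref{lem:fiber} with $c=d-2$ shows that $\Phi$ sends both into $\Dcal^{\geq1-d}$.
Applying (\ref{eq:MV}) to $C'$ and the elements $s,1-s$, we get a fiber sequence
$$\Phi(C')\to\Phi(C[1/s])\oplus\Phi(C'[1/(1-s)])\to\Phi(C[1/(s(1-s))]).$$
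Therefore $\Phi(C[1/s])\in\Dcal^{\geq1-d}$.
Finally, (\ref{eq:MV}) for $C$ and $s,1-s$ gives $\Phi(C)\in\Dcal^{\geq1-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tor}]
By Proposition \ref{prop:facts} (2), we may assume that $C$ is of finite type.
Let $\mathcal N$ be the class of discrete static $C$-modules $N$ with $M_C\otimes_C^{\Lbb}N\in\Dcal^{\geq1-d}$.
It is closed under extensions, filtered colimits, and kernels of surjections between its members.

For $\qfrak\in\Spec C$, we have $M_C\otimes^{\Lbb}_C\kappa(\qfrak)\simeq M_{C/\qfrak}\otimes^{\Lbb}_{C/\qfrak}\kappa(\qfrak)$.
If $A\to C/\qfrak$ is not injective, this vanishes because $M$ is generic.
Otherwise Lemma \ref{lem:model} applies with $L=\kappa(\qfrak)$.
So $\kappa(\qfrak)\in\mathcal N$ in both cases.

The module $\kappa(\qfrak)/(C/\qfrak)$ is a filtered union of iterated extensions of modules $C/\qfrak'$ with primes $\qfrak'\supsetneq\qfrak$.
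By Noetherian induction, we get $C/\qfrak\in\mathcal N$ for all $\qfrak$.
A prime filtration of $C$ now shows $C\in\mathcal N$.
\end{proof}

\section{Fpqc-descent for discrete animated rings}

We begin with formal results.
Let $f\colon A\to B$ be any map of discrete animated rings.
For $n\geq0$ and $M\in\Dcal(A_{\square})$, we put
$$Q_nM=\Tot_{n-1}M_{B^{(\bullet+1)/A}},\qquad K_nM=\fib(M\to Q_nM).$$
These functors preserve colimits, and $K_0$ is the identity.
We have $\ind(f)\leq n$ if and only if $H^0(K_nM)\to H^0(M)$ is zero for all $M$.
The functor $\rho_f$ is fully faithful if and only if $\varprojlim_nK_nM=0$ for all $M$.

\begin{remark}\label{rem:monotone}
The index does not increase under base change, by Proposition \ref{prop:facts} (4).
For maps $A\to B\to B'$, we have $\ind(A\to B)\leq\ind(A\to B')$.
By Proposition \ref{prop:facts} (2), the $A$-algebras of index $\leq n$ are closed under filtered colimits.
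\end{remark}

\begin{remark}\label{rem:index}
The functor $K_n$ is the $n$-th power of the functor $\Kcal_f$ in \cite[Definition 5.3]{Mik23}.
So descendability of index $\leq n$ implies $\ind(f)\leq n$.
For $f$ as in Theorem \ref{thm:fppf}, the converse holds.
Indeed, by \cite[Theorem 5.12]{Mik23} we have $K_n\simeq R\intHom_A(L^{\otimes n},-)$ with $L=\cofib(N_{B/A}\to A)$.
For $M=L^{\otimes n}$, the map $K_nM\to M$ sends the identity to the map $A\to L^{\otimes n}$, whose vanishing means descendability of index $\leq n$.
We will not use this comparison in the proofs.
\end{remark}

\begin{lemma}\label{lem:necessary}
If $\rho_f$ is fully faithful, then $\ind(f)<\infty$.
\end{lemma}
\begin{proof}
Put $h(X)=\Hom(P_A,X)=\Hom(P,H^0(X))$.
For every $X$, we have $\varprojlim_jK_jX=0$, so the map
$$\delta_X\colon\prod_{j\geq0}h(K_jX)\to\prod_{j\geq0}h(K_jX);\quad(a_j)_j\mapsto(a_j-\overline{a_{j+1}})_j$$
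is bijective, where the bar denotes the transition map.

Suppose $\ind(f)=\infty$.
For each $n\geq0$, there are $M_n$ and $g_n\in h(K_nM_n)$ whose image $\xi_n\in h(M_n)$ is non-zero.
Put $M=\bigoplus_nM_n$ and $(a_j)_j=\delta_M^{-1}((g_j)_j)$.
The projection $M\to M_n$ sends $(g_j)_j$ to the sequence whose only non-zero entry is $g_n$.
Its preimage under $\delta_{M_n}$ consists of the images of $g_n$ for $j\leq n$, followed by zeros.
So the $n$-th component of $a_0\in h(M)=\bigoplus_nh(M_n)$ is $\xi_n\neq0$ for every $n$, which is impossible.
\end{proof}

\begin{definition}
Let $e\geq0$.
A static object $M\in\Dcal(A_{\square})$ is \textit{$e$-good} for $f$ if
\begin{enumerate}
\item $M_{B^{m/A}}\in\Dcal^{\geq-e}$ for all $m\geq1$, and
\item $M\to\Tot M_{B^{(\bullet+1)/A}}$ is an equivalence.
\end{enumerate}
The map $f$ is \textit{$e$-bounded} if every static object is $e$-good.
\end{definition}

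\begin{remark}\label{rem:good}
By Proposition \ref{prop:facts} (4), a static object of $\Dcal(A'_{\square})$ is $e$-good for $A'\to A'\otimes_A^{\Lbb}B$ if and only if it is $e$-good for $f$.
Hence $e$-bounded maps are stable under base change, and $f$ is $e$-bounded if its base change to $\pi_0A$ is.
The $e$-good objects are closed under extensions and under kernels of epimorphisms between them.
By Remark \ref{rem:tot} (2), they are also closed under filtered colimits.
\end{remark}

The next result replaces \cite[Proposition 5.6]{Mik23}, from which we take the idea of bounding the index by uniform boundedness.
Here no compact object $N_{B/A}$ is assumed to exist.
The last part of the proof adapts Mathew's argument with pro-constant towers (\cite[\S 3]{Mat16}); compare its phantom version in \cite[\S 5]{MM26}.

\begin{proposition}\label{prop:criterion}
If $f$ is $e$-bounded, then $-\otimes^{\Lbb}_{A_{\square}}B_{\square}$ has Tor-dimension $\leq e$, $\ind(f)\leq e+1$, and $f$ satisfies solid descent.
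\end{proposition}
\begin{proof}
Put $c=e+1$, and let $T$ be the endofunctor $M\mapsto M_B$ of $\Dcal(A_{\square})$.
For static $M$, we have $TM\in\Dcal^{\geq-e}$, and $K_nM\in\Dcal^{\geq n-e}$ by Remark \ref{rem:tot} (2).
Both bounds extend to all $M\in\Dcal^{\geq0}$ by extensions and the formula $M\simeq\varinjlim_j\tau^{\leq j}M$.
On the other hand, $K_n$ sends $\Dcal^{\leq0}$ into $\Dcal^{\leq n}$ by Remark \ref{rem:tot} (1).

We claim that
\begin{equation}\label{eq:ghost}
H^i(K_{n+c}M)\to H^i(K_nM)\ \text{ is zero for all $M$, $i$, and $n\geq0$.}
\end{equation}
We may assume $i=0$.
Put $M'=\tau^{\leq-n-1}M$.
Since $K_{n+c}(\tau^{\geq-n}M)\in\Dcal^{\geq1}$, the map $H^0(K_{n+c}M')\to H^0(K_{n+c}M)$ is surjective.
As $H^0(K_nM')=0$, the claim follows.

The case $n=0$ of (\ref{eq:ghost}) says $\ind(f)\leq c$.
In particular $T$ is conservative, since $TM=0$ implies $Q_cM=0$.
Using also the case $n=c$, the long exact sequences give a natural isomorphism
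\begin{equation}\label{eq:image}
H^i(M)\cong\im\bigl(H^i(Q_{2c}M)\to H^i(Q_cM)\bigr).
\end{equation}

Proposition \ref{prop:facts} (4) gives the Beck-Chevalley condition for the \v{C}ech nerve of $f$.
By \cite[Corollary 4.7.5.3]{HA}, it remains to show that $T$ preserves $\Tot X^{\bullet}$ whenever $TX^{\bullet}$ is split.
Put $Y_m=\Tot_mX^{\bullet}$ and $Y=\varprojlim_mY_m$.
The tower $\{TY_m\}_m$ is pro-constant (\cite[Example 3.11]{Mat16}).
So is $\{T^jY_m\}_m\simeq\{(Y_m)_{B^{j/A}}\}_m$ for every $j\geq1$.
Pro-constant towers are closed under fibers and retracts, so $\{Q_nY_m\}_m$ is pro-constant for every $n$.
By (\ref{eq:image}), $\{H^i(Y_m)\}_m$ is the image of a map between pro-constant towers in an abelian category.
Hence it is pro-constant.

By the Milnor sequence, $H^i(Y)\to\{H^i(Y_m)\}_m$ is then a pro-isomorphism.
Therefore, the objects $Z_m=\cofib(Y\to Y_m)$ have pro-zero cohomology in each degree.
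Since $T$ is right $t$-exact of Tor-dimension $\leq e$, $H^i(TZ_m)$ has a finite natural filtration whose graded pieces are subquotients of $H^{i-j}(TH^j(Z_m))$ for $i\leq j\leq i+e$.
So $\{H^i(TZ_m)\}_m$ is pro-zero for all $i$.
It follows that $\varprojlim_mTZ_m=0$, that is, $TY\simeq\Tot TX^{\bullet}$.
\end{proof}

We turn to flat maps.
The combination of flattening and Noetherian induction below is familiar from $h$-descent; see \cite[Proposition 11.25]{BS17}.

\begin{lemma}\label{lem:generic}
Let $A$ be a Noetherian domain with $\dim A\leq d$, where $d\geq2$, and let $f\colon A\to B$ be faithfully flat.
Then every static generic object $M\in\Dcal(A_{\square})$ is $(d-1)$-good for $f$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:facts} (2) and Remark \ref{rem:tot} (2), it suffices to show that $M$ is $(d-1)$-good for $A\to C$, for every finitely generated $A$-subalgebra $C\subset B$.
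By Lemma \ref{lem:cech} (3) and Theorem \ref{thm:tor}, we have
$$M_{C^{m/A}}\simeq M_{\pi_0(C^{m/A})}\in\Dcal^{\geq1-d}.$$

It remains to prove $M\simeq\Tot M_{C^{(\bullet+1)/A}}$.
We do so for every generic $M$, static or not.
By generic flatness and the theorem of Raynaud-Gruson (\cite[Premi\`ere partie, 5.2.2]{RG71}, \cite[Tag 081R]{Stacks}), the strict transform of $\Spec C$ along the blow-up of some non-zero ideal is flat over the blow-up.
Let $a_1,\ldots,a_k$ be non-zero generators of this ideal, and put $A_i=A[a_1/a_i,\ldots,a_k/a_i]$.
Then the quotient $C_i$ of $A_i\otimes_AC$ by its $a_i$-power torsion is flat and finitely presented over $A_i$.
The ring $A_i\otimes_AB$ is faithfully flat over $A_i$, so it has no $a_i$-torsion and receives a map from $C_i$.
Hence $A_i\to C_i$ is faithfully flat.

The assertion to be proved is stable under finite limits in $M$.
By Lemma \ref{lem:cech} (2), we may therefore assume that $M$ comes from a generic object of $\Dcal((A_i)_{\square})$ for some $i$.
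Proposition \ref{prop:facts} (4) and Lemma \ref{lem:cech} (3) then give an equivalence of cosimplicial objects
$$M\otimes^{\Lbb}_{A_{\square}}(C^{(\bullet+1)/A})_{\square}\simeq M\otimes^{\Lbb}_{(A_i)_{\square}}(C_i^{(\bullet+1)/A_i})_{\square}.$$
The totalization of the right side is $M$ by Theorem \ref{thm:fppf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:criterion} and Remark \ref{rem:good}, it suffices to prove that $f$ is $(d-1)$-bounded when $A$ and $B$ are static.
We say ``good'' for ``$(d-1)$-good for $f$''.
Suppose that some static object is not good.
Let $\pfrak\subset A$ be maximal among the ideals which annihilate such an object, and let $M$ be such an object with $\pfrak M=0$.

The ideal $\pfrak$ is prime.
Indeed, it is proper because $0$ is good.
If $a,b\notin\pfrak$ and $ab\in\pfrak$, then $aM$ is killed by $\pfrak+(b)$ and $M/aM$ is killed by $\pfrak+(a)$.
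Both would be good, and so would $M$.

Let $M'=M\otimes_{A/\pfrak}\kappa(\pfrak)$, a static generic object of $\Dcal((A/\pfrak)_{\square})$.
By flatness, the derived base change of $f$ to $A/\pfrak$ is the faithfully flat map $A/\pfrak\to B/\pfrak B$.
So $M'$ is good by Lemma \ref{lem:generic} and Remark \ref{rem:good}.

The kernel and cokernel of $M\to M'$ are filtered colimits of the kernels and cokernels of $s\colon M\to M$ for $s\in A\setminus\pfrak$.
They are good by the maximality of $\pfrak$.
The image of $M\to M'$ is the kernel of an epimorphism between good objects, so it is good.
Thus $M$ is an extension of good objects, which is a contradiction.
\end{proof}

\section{Faithfully flat maps of large index}

We start from the graded rings
$$R=\Zbb[x,y,z]/(x^7+y^7-z^7),\qquad G=R[u,v,w]/(ux^4+vy^4+wz^4-x^3y^3),$$
where $x,y,z$ have degree $1$ and $u,v,w$ have degree $2$.
For $a=2,3$, let $\Sigma_a$ be the set of primes $p\equiv a\pmod 7$.
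Both sets are infinite by Dirichlet's theorem.
This example and the dichotomy in the next lemma are due to Brenner-Katzman \cite{BK06}.
We include a direct proof of the form that we need.

\begin{lemma}\label{lem:BK}
\begin{enumerate}
\item If $p\in\Sigma_3$, then $(xy)^{3p}\in(x^{4p},y^{4p},z^{4p})$ in $R/p$.
\item If $p\in\Sigma_2$, then $(xy)^{4p-1}\in(x^{4p},y^{4p})$ in $G/p$, and the complement of $V(x,y)$ in $\Spec(G/p)$ is affine.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $X=x^7$, $Y=y^7$, and $Z=z^7=X+Y$.

(1) Write $p=7l+3$ and $k=4l+2$.
Since $7k\geq4p$ and $3p\geq7(3l+1)$, it suffices to show that $(X^k,Y^k,Z^k)\subset\Fbb_p[X,Y]$ contains every form of degree $6l+2$.
Let $X$ and $Y$ act on $\Fbb_p[a,b]$ as $\partial_a$ and $\partial_b$.
This defines a perfect pairing in each degree $<p$.
A form of degree $6l+2$ orthogonal to the ideal is killed by $\partial_a^k$, $\partial_b^k$, and $(\partial_a+\partial_b)^k$.
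It is then divisible by $b^{2l+1}$, $a^{2l+1}$, and $(a-b)^{2l+1}$, so it is zero.

(2) Write $p=7l+2$.
As $6l+1<p$, polynomials of degree $\leq6l$ in one variable can be integrated formally over $\Zbb_{(p)}[X,Y]$.
Let $g(s)=(s(s-X)(s+Y))^{2l}$.
The substitutions $s=\sigma X$ and $s=-\sigma Y$ show that $\int_0^Xg\,ds\in(X^{4l+1})$ and $\int_{-Y}^0g\,ds\in(Y^{4l+1})$.
The substitution $s=\sigma X-(1-\sigma)Y$ gives
$$\int_{-Y}^Xg\,ds=\gamma Z^{4l+1},\qquad\gamma=\int_0^1\bigl(\sigma(1-\sigma)(\sigma X-(1-\sigma)Y)\bigr)^{2l}d\sigma.$$
Hence $\gamma Z^{4l+1}\in(X^{4l+1},Y^{4l+1})$.
The form $\gamma$ has degree $2l$, and its coefficient of $X^lY^l$ is
$$(-1)^l\binom{2l}{l}\frac{(3l)!\,(3l)!}{(6l+1)!}\in\Zbb_{(p)}^{\times}.$$

Let $J=(x^{4p},y^{4p})=(xX^{4l+1},yY^{4l+1})\subset G/p$.
Then $xy\gamma z^{4p}=xyz\gamma Z^{4l+1}\in J$.
Raising the defining equation of $G$ to the $p$-th power and multiplying by $xy\gamma$, we get $\gamma(XY)^{3l+1}\in J$.
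Every monomial of $\gamma(XY)^{3l+1}$ other than $(XY)^{4l+1}$ is divisible by $X^{4l+2}$ or $Y^{4l+2}$, so it lies in $J$.
Therefore $(xy)^{4p-1}=(XY)^{4l+1}\in J$.

The Frobenius powers of this relation show that the classes of $1/(xy)^{p^j}$ in $H^2_{(x,y)}(G/p)$ vanish.
They generate this module, so $H^2_{(x,y)}(N)=H^2_{(x,y)}(G/p)\otimes_{G/p} N=0$ for every $G/p$-module $N$.
Thus $H^1$ vanishes on all quasi-coherent sheaves on the complement of $V(x,y)$, which is affine by Serre's criterion.
\end{proof}

To reach every dimension, we take Segre products.

\begin{notation}
Fix $d\geq2$, and put $\Lambda=\Zbb[t_1,\ldots,t_d]$ and $\Lambda_{\Qbb}=\Lambda\otimes\Qbb$.
We write $(t)=(t_1,\ldots,t_d)$ and $\theta=t_1\cdots t_d$.
Let
$$C=\bigoplus_{n\geq0}G_n^{\otimes(d-1)}\subset G^{\otimes(d-1)},$$
with tensor products over $\Zbb$.
The ring $C$ is finitely generated by Gordan's lemma, and it is a direct summand of $G^{\otimes(d-1)}$ as a $C$-module.
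Let $x_i,y_i$ be the copies of $x,y$ in the $i$-th factor.
We make $C$ a $\Lambda$-algebra by comparing coefficients in
\begin{equation}\label{eq:t}
\sum_{j=1}^dt_jU^{j-1}=\prod_{i=1}^{d-1}(x_i+y_iU).
\end{equation}
In $\Spec G^{\otimes(d-1)}$, we have $V(t)=\bigcup_iV(x_i,y_i)$.
For $d=2$, we simply have $\Lambda=\Zbb[x,y]$ and $C=G$.
\end{notation}

The primes in $\Sigma_3$ produce a flat cover.
The passage to characteristic $0$ through a reduced product of absolute integral closures is an idea of Schoutens \cite{Sch04}.

\begin{proposition}\label{prop:cover}
There is a map of $\Lambda$-algebras from $C$ to a countable faithfully flat $\Lambda_{\Qbb}$-algebra $B_d$.
\end{proposition}
\begin{proof}
Let $p\in\Sigma_3$.
Put $R'=(R/p)^{\otimes(d-1)}$ and $S=\bigoplus_n(R/p)_n^{\otimes(d-1)}\subset R'$.
The map $\iota\colon\Lambda/p\to S$ given by (\ref{eq:t}) is injective, because every polynomial of degree $\leq d-1$ over $\overline{\Fbb}_p$ is a product of $d-1$ polynomials of degree $\leq1$.
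The graded ring $S$ is generated by the tensors $m_1\otimes\cdots\otimes m_{d-1}$ with $m_i\in\{x,y,z\}$.
They vanish on $V(t)\subset\Spec R'$.
Since $S$ is a direct summand of $R'$, they are nilpotent in $S/(t)S$.
So $\iota$ is finite by the graded Nakayama lemma.

By Lemma \ref{lem:BK} (1), the Frobenius of $R/p$ extends to a ring map $G/p\to R/p$ sending $u,v,w$ to homogeneous elements of degree $2p$.
It multiplies degrees by $p$, so it induces $C/p\to S$.
The composite $\Lambda/p\to C/p\to S$ is the Frobenius followed by $\iota$, so it is finite and injective.
Dividing $S$ by a prime lying over $0$, we obtain a $\Lambda$-algebra map from $C$ to the absolute integral closure $\Omega_p$ of $\Lambda/p$.
By the theorem of Hochster-Huneke, the absolute integral closure of an excellent regular domain of characteristic $p$ is faithfully flat over it (\cite[6.7]{HH92}).
This applies to $\Lambda/p\to\Omega_p$.

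Put $\Omega=\prod_{p\in\Sigma_3}\Omega_p/\bigoplus_{p\in\Sigma_3}\Omega_p$.
This is a $\Lambda_{\Qbb}$-algebra with a map from $C$.
Let $N$ be a finitely generated $\Lambda$-module.
A resolution by finite free modules shows that $\Tor_i^{\Lambda}(N,\Omega)$ is the product modulo the direct sum of the modules
$$\Tor_i^{\Lambda}(N,\Omega_p)=\Tor_i^{\Zbb}(N,\Fbb_p)\otimes_{\Lambda/p}\Omega_p.$$
By generic freeness, $N[1/m]$ is free over $\Zbb[1/m]$ for some $m\geq1$.
So $\Tor_1^{\Lambda}(N,\Omega)=0$, and $N\otimes_{\Lambda}\Omega\neq0$ if $N\otimes\Qbb\neq0$.
Thus $\Omega$ is faithfully flat over $\Lambda_{\Qbb}$.

Starting from the image of $C\otimes\Qbb$, we adjoin in countably many steps the elements of $\Omega$ required by the equational criterion of flatness.
This gives a countable flat $\Lambda_{\Qbb}$-subalgebra $B_d\subset\Omega$.
It is faithfully flat because it maps to $\Omega$.
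\end{proof}

The primes in $\Sigma_2$ produce the obstruction.
For $k\geq0$, let $\Kos_{p,k}$ be the Koszul complex over $\Lambda$ on $p,t_1^{k+1},\ldots,t_d^{k+1}$.
It resolves
$$E_{p,k}=\Lambda/(p,t_1^{k+1},\ldots,t_d^{k+1}).$$
Let $C^{[m]}$ be the underived $m$-th tensor power of $C$ over $\Lambda$.

\begin{lemma}\label{lem:dies}
For every $p\in\Sigma_2$, there is $k=k(p)$ such that $\theta^k\in E_{p,k}$ maps to zero in $H^0(\Kos_{p,k}\otimes_{\Lambda}\Tot_{d-2}C^{[\bullet+1]})$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:BK} (2), the complement of $V(t)$ in $\Spec\bigl((G/p)^{\otimes(d-1)}\bigr)$ is a product of affine $\Fbb_p$-schemes.
Hence the local cohomology complex $R\Gamma_{(t)}((G/p)^{\otimes(d-1)})$ lies in $\Dcal^{\leq1}$.
The same then holds for its direct summand $R\Gamma_{(t)}(C/p)$, and for $R\Gamma_{(t)}(N)\simeq R\Gamma_{(t)}(C/p)\otimes^{\Lbb}_{C/p}N$ for every static $C/p$-module $N$.

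Let $E_p=\varinjlim_kE_{p,k}\simeq R\Gamma_{(t)}(\Lambda/p)[d]$, where the transition maps are multiplication by $\theta$.
For $m\geq1$, the cohomology groups of $C^{[m]}\otimes^{\Lbb}_{\Zbb}\Fbb_p$ are $C/p$-modules placed in degrees $\leq0$.
Therefore
$$E_p\otimes^{\Lbb}_{\Lambda}C^{[m]}\simeq R\Gamma_{(t)}(C^{[m]}\otimes^{\Lbb}_{\Zbb}\Fbb_p)[d]\in\Dcal^{\leq1-d}.$$
By Remark \ref{rem:tot} (1), $E_p\otimes^{\Lbb}_{\Lambda}\Tot_{d-2}C^{[\bullet+1]}$ lies in $\Dcal^{\leq-1}$.
So the image of $1\in E_{p,0}$ vanishes at a finite stage of the colimit.
\end{proof}

The non-vanishing that we need is an instance of Hochster's method of reduction modulo $p$ (\cite{Hoc75}).

\begin{lemma}\label{lem:monomial}
Let $A$ be a Noetherian $\Lambda_{\Qbb}$-algebra, and assume that $t_1,\ldots,t_d$ is a system of parameters of $A_{\pfrak}$ for some prime $\pfrak$.
Let $A'\subset A$ be a finitely generated $\Lambda$-subalgebra.
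Then for all but finitely many primes $p$, we have $\theta^k\neq0$ in $E_{p,k}\otimes_{\Lambda}A'$ for every $k\geq0$.
\end{lemma}
\begin{proof}
Let $D$ be a $d$-dimensional quotient domain of the completion of $A_{\pfrak}$.
By the Cohen structure theorem, $D$ is a finite extension of $W=\kappa[[t_1,\ldots,t_d]]$ for a field $\kappa$ of characteristic $0$.
The normalized trace is a $W$-linear retraction of $W\to D$.

The map $\Lambda\to W$ is regular.
By Popescu's theorem (\cite[Tag 07GC]{Stacks}), $W$ is a filtered colimit of smooth $\Lambda$-algebras $W_i$.
Since $D$ is a finitely presented $W$-module, the algebra $D$ and the retraction descend to a $W_i$-algebra $D_i$ and a $W_i$-linear retraction of $W_i\to D_i$ for some $i$.
Since $A'$ is finitely presented over $\Lambda$, we may assume that $A'\to D$ factors through a map of $\Lambda$-algebras $A'\to D_i$.
It therefore suffices to prove the claim for $W_i$ in place of $A'$.

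The finitely generated ring $W_i/(t)$ maps to $\kappa$, so $W_i/(p,t)\neq0$ for almost all $p$.
Multiplication by $\theta^k$ is an injection $E_{p,0}\to E_{p,k}$, and it remains injective after the flat base change to $W_i$.
This proves the claim.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $A$ be as in Lemma \ref{lem:monomial}, and put $B=A\otimes_{\Lambda_{\Qbb}}B_d$.
Then $\ind(A\to B)\geq d$.
\end{proposition}
\begin{proof}
Let $M=\prod_{p\in\Sigma_2}\Kos_{p,k(p)}\in\Dcal(\Lambda_{\square})$, and put $\xi=(\theta^{k(p)})_p\in H^0(M)(\ast)$.
The object $M$ is a bounded complex whose non-zero terms are isomorphic to $\prod_{\Nbb}\Lambda$.
By Proposition \ref{prop:facts} (1), for every finitely generated $\Lambda$-algebra $S$, the natural map
\begin{equation}\label{eq:product}
M_S\lra\prod_{p\in\Sigma_2}(\Kos_{p,k(p)}\otimes_{\Lambda}S)
\end{equation}
is an equivalence.
By Lemma \ref{lem:dies}, $\xi$ therefore maps to zero in $H^0(\Tot_{d-2}M_{C^{[\bullet+1]}})(\ast)$.
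The rings $B^{m/A}$ are static, so $C\to B$ induces a map of cosimplicial rings $C^{[\bullet+1]}\to B^{(\bullet+1)/A}$ compatible with $\Lambda\to A$.
Hence the image $\xi_A\in H^0(M_A)(\ast)$ of $\xi$ maps to zero in $H^0(Q_{d-1}M_A)(\ast)$.

On the other hand, Proposition \ref{prop:facts} (2) and (\ref{eq:product}) give
$$H^0(M_A)(\ast)=\varinjlim_{A'}\prod_{p\in\Sigma_2}(E_{p,k(p)}\otimes_{\Lambda}A'),$$
where $A'$ runs over the finitely generated $\Lambda$-subalgebras of $A$.
Since $\Sigma_2$ is infinite, $\xi_A\neq0$ by Lemma \ref{lem:monomial}.
So $\ind(A\to B)>d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $d$ be an integer with $2\leq d\leq\dim\pi_0A$.
Choose a prime of $\pi_0A$ of height $d$, and elements of $\pi_0A$ forming a system of parameters there.
They define a map $\Qbb[t_1,\ldots,t_d]\to A$.
Let $A\to B^{(d)}$ be the base change of $B_d$ along it.
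This map is faithfully flat.
Its base change to $\pi_0A$ has index $\geq d$ by Proposition \ref{prop:lower}, so $\ind(A\to B^{(d)})\geq d$ by Remark \ref{rem:monotone}.
Together with Theorem \ref{thm:main}, this proves all assertions when $\dim\pi_0A<\infty$.

If $\dim\pi_0A=\infty$, let $B$ be the tensor product over $A$ of all the $B^{(d)}$.
Then $f\colon A\to B$ is faithfully flat, and $\ind(f)=\infty$ by Remark \ref{rem:monotone}.
By Lemma \ref{lem:necessary}, $\rho_f$ is not fully faithful.
\end{proof}

\begin{remark}
The bound on the Tor-dimension in Theorem \ref{thm:main} is also optimal for every Noetherian $\Qbb$-algebra $A$ of finite dimension $d\geq2$.
If it could be lowered to $d-2$ for all faithfully flat $A$-algebras, then $A\to B^{(d)}$ would be $(d-2)$-bounded.
This contradicts Propositions \ref{prop:criterion} and \ref{prop:lower}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:nonconservative}]
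Put $\Lambda_n=\Zbb[x_1,y_1,\ldots,x_n,y_n]$, and write $A=\varinjlim_m\Lambda_m[1/m!]$.
Let $B$ be the tensor product over $\Qbb$ of countably many copies of $B_2$, where the $i$-th copy is an algebra over $\Qbb[x_i,y_i]$.
Then $B$ is countable and faithfully flat over $A$, and $\Lambda_n\to B$ factors through the finitely generated ring $G^{\otimes n}$.

For $p\in\Sigma_2$ and $n\geq0$, let $\Kos_p^{(n)}$ be the Koszul complex over $\Lambda_n$ on the elements $p$ and $x_i^{4p},y_i^{4p}$ $(1\leq i\leq n)$.
As in (\ref{eq:product}), the scalar extension of $\prod_p\Kos_p^{(n)}$ to a finitely generated $\Lambda_n$-algebra is computed factor by factor.
In particular,
$$N_n\coloneqq\Bigl(\prod_{p\in\Sigma_2}\Kos_p^{(n)}\Bigr)_A\simeq\varinjlim_{m\geq n}\prod_{p\in\Sigma_2}\Lambda_m[1/m!]/(p,x_1^{4p},y_1^{4p},\ldots,x_n^{4p},y_n^{4p})$$
is static.
Let $\phi_{n,p}\colon\Kos_p^{(n-1)}\otimes_{\Lambda_{n-1}}\Lambda_n\to\Kos_p^{(n)}$ be the natural inclusion followed by multiplication by $(x_ny_n)^{4p-1}$.
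The product of these maps induces $\phi_n\colon N_{n-1}\to N_n$.
We put $N=\varinjlim_nN_n$, which is static.

The element $(1)_p\in N_0(\ast)$ maps to $((x_1y_1\cdots x_ny_n)^{4p-1})_p\in N_n(\ast)$.
At the stage $m$ of the colimit above, its components at all $p>m$ are non-zero.
Hence $N\neq0$.

By Lemma \ref{lem:BK} (2), $(x_ny_n)^{4p-1}$ lies in the ideal $(p,x_n^{4p},y_n^{4p})$ of $G^{\otimes n}$.
So each $\phi_{n,p}\otimes_{\Lambda_n}G^{\otimes n}$ is null-homotopic, and so is their product.
Therefore $(\phi_n)_B=0$ for all $n$, and $N_B=0$.
\end{proof}

Finally, we show that the assumption on $\Qbb$ in Theorem \ref{thm:sharp} (1) cannot be omitted.
The largest index over $\Qbb[t_1,\ldots,t_d]$ is $d$, but over $\Zbb[t_1,\ldots,t_d]$ it is at most $2$.

\begin{proposition}\label{prop:fg}
If $A$ is a finitely generated ring, then every faithfully flat map $f\colon A\to B$ has index $\leq2$.
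\end{proposition}
\begin{proof}
As in the proof of Proposition \ref{prop:cover}, $B$ is a filtered union of countable faithfully flat subalgebras.
So we may assume that $B$ is countable.
The complex $X=\Tot_1B^{(\bullet+1)/A}$ has cohomology $A$ in degree $0$ and $(B/A)^{\otimes2}$ in degree $1$.
The latter module is flat and countably presented, so it has projective dimension $\leq1$.
Hence $\Ext^2_A((B/A)^{\otimes2},A)=0$, and $A\to X$ has a retraction.

Since $Q_2$ preserves filtered colimits, it suffices to show that $M\to Q_2M$ has a retraction for compact $M$.
Put $M^{\vee}=R\intHom_A(M,A)$.
The map $M\to R\intHom_A(M^{\vee},A)$ is an equivalence, because it is so for $\prod_{\Nbb}A$.
By adjunction, it induces maps $M_S\to R\intHom_A(M^{\vee},S)$ which are natural in the $A$-algebra $S$.
The composite
$$Q_2M\to R\intHom_A(M^{\vee},X)\to R\intHom_A(M^{\vee},A)\simeq M$$
is the required retraction.
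\end{proof}

\end{document}
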